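\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{Ch}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calI{\mathcal{I}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\calT{\mathcal{T}}
\def\calU{\mathcal{U}}
\def\calX{\mathcal{X}}
\def\fra{\mathfrak{a}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\tilR{\widetilde{R}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{prob}[subsubsection]{Problem}
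\newtheorem*{mthinv}{Main Theorem (Invariance Part)}
\newtheorem*{mtheg}{Main Theorem (Equigeneric Part)}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title[Welschinger numbers of singularities]{The Welschinger numbers of a real plane curve singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the signed count of real nodal deformations of a plane curve singularity is an invariant; this happens for every number of nodes if and only if the singularity is simple. For the maximal number of nodes, we compute the invariant for all real singularities in terms of the Newton pairs and intersection numbers of the branches.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The local Welschinger numbers}\label{ss:intro}

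In \cite{We}, Welschinger showed that real rational curves can be counted in an invariant way once each curve is given the sign $(-1)^s$, where $s$ is the number of its solitary nodes. In \cite{Shu}, Shustin proposed a local version of this count for a singular point of a real plane curve.

Let $C=\{f=0\}\subset(\CC^2,0)$ be a reduced singular curve germ, with $f\in\RR\{x,y\}$ and with $\delta$-invariant $\delta$. Let $(C_b)$ be a real versal deformation of $C$ over $(\CC^N,0)$. For $1\leq i\leq\delta$, the {\em Severi locus} $\Sigma^i$ consists of those $b$ for which the total $\delta$-invariant of $C_b$ is at least $i$. It has codimension $i$, and the subset $\Sigma^i_0$ of curves whose singularities are exactly $i$ nodes is dense in it.

We call an $i$-dimensional linear subspace $L_0\subset\RR^N$ {\em admissible} if its complexification meets the tangent cone of $\Sigma^i$ only at $0$. A general real affine $i$-plane $L$ close to $L_0$ meets $\Sigma^i$ near $0$ transversally, in finitely many points of $\Sigma^i_0$. Put
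\begin{equation}\label{eq:W}
W^i(L)=\sum_{b\in L\cap\Sigma^i}(-1)^{s(b)},
\end{equation}
where $s(b)$ is the number of solitary nodes of $C_b$. We say that $W^i$ is {\em constant near $L_0$} if \eqref{eq:W} has the same value for all general $L$ in some neighborhood of $L_0$. We say that $W^i$ is {\em invariant} if it is constant near every admissible $L_0$, with a value independent of $L_0$. This value is then denoted by $W^i(C)$, and $|W^i(C)|$ bounds from below the number of real $i$-nodal curves in $L$.

\begin{prob}\label{pb}
\begin{enumerate}
\item []
\item For which $C$ and $i$ is $W^i$ invariant?
\item Compute the equigeneric number $W^\delta(C)$. Is it determined by topological data?
\end{enumerate}
\end{prob}

The invariance of $W^\delta$ is due to Itenberg-Kharlamov-Shustin \cite[Lemma 15]{IKS}. Shustin \cite{Shu} obtained invariance results for $i=1$ and $i=\delta-1$ (as well as for loci of cuspidal curves, which we do not consider), and made computations for singularities of type $A$.

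G\"ottsche and Shende \cite{GS} extracted certain integers from the Euler characteristics of the real Hilbert schemes of points of $C$. Up to sign these are the numbers $w_i(C)$ of Definition \ref{def:w}. Theorem 4 of {\em loc.\ cit.} asserts that they give the signed count in a general disc, for all $C$ and all $i$. We will see that this assertion is correct for $i=\delta$ and for simple singularities, but that it fails for some $i$ at every other singularity; see Remark \ref{r:GS}. The case $i=\delta$ turns Problem \ref{pb}(2) into a question about real compactified Jacobians. That question can be answered directly when these have a known cell decomposition, as for the families of branches in \cite{Pi} and \cite{GMO}.

\subsection{Main results}
Let $\calT^i$ be the set of limits, in the Grassmannian of $\RR^N$, of the real tangent spaces $T_b\Sigma^i_0$ as $b\to0$ through {\em real} points of $\Sigma^i_0$. Our answer to Problem \ref{pb}(1) is the following.

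\begin{mthinv}
\begin{enumerate}
\item []
\item Let $L_0$ be admissible. Then $W^i$ is constant near $L_0$ if and only if $L_0\cap T=0$ for all $T\in\calT^i$. In this case its value is $w_i(C)$.
\item The numbers $W^1,\cdots,W^\delta$ are all invariant if and only if $C$ is simple, i.e., of type $A$, $D$ or $E$ over $\CC$. If $C$ has multiplicity at least $4$, invariance fails for every even $i$ with $2\leq i\leq\delta-4$.
\item Suppose $C$ is irreducible over $\CC$, of multiplicity $m$. Then $W^i$ fails to be invariant exactly in the following cases:
\begin{itemize}
\item $m=3$ and $3\leq i\leq\delta-3$;
\item $m\geq4$, $2\leq i\leq\delta-2$ and $(\delta,i)\neq(6,3)$.
\end{itemize}
\end{enumerate}
\end{mthinv}

The criterion in (1) applies to all germs. For reducible germs that are not simple, we do not turn it into a complete list as in (3).

To answer Problem \ref{pb}(2), we need a polynomial introduced by Kivinen and Tsai \cite{KT}. For coprime positive integers $p,q$, define a $\ZZ[z]$-algebra endomorphism $\varphi_{p,q}$ of the polynomial ring $\ZZ[z][e_1,e_2,\cdots]$ by
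\begin{equation*}
\varphi_{p,q}(e_k)=\sum_{\pi}z^{\textup{area}(\pi)}e_{\pi}.
\end{equation*}
Here $\pi$ runs over the lattice paths from $(0,0)$ to $(kq,kp)$, with unit steps to the north and to the east, that stay weakly above the diagonal. The area of $\pi$ is the number of whole unit squares between $\pi$ and the diagonal, and $e_\pi=e_{k_1}e_{k_2}\cdots$, where $k_1,k_2,\cdots$ are the lengths of the maximal vertical segments of $\pi$.

Let $Q$ be a complex plane branch, not tangent to $\{x=0\}$. Write the characteristic exponents of its Puiseux series $y(x)$, in increasing order, as $m_j/(p_1\cdots p_j)$ with $\gcd(m_j,p_j)=1$, for $1\leq j\leq h$. The Newton pairs of $Q$ are $(p_j,q_j)$, where $q_1=m_1$ and $q_j=m_j-m_{j-1}p_j$. Put
\begin{equation*}
A_Q(z)=\bigl(\varphi_{p_1,q_1}\circ\cdots\circ\varphi_{p_h,q_h}(e_1)\bigr)\big|_{e_1=e_2=\cdots=1}\in\ZZ[z].
\end{equation*}
For a smooth branch, $A_Q=1$.

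\begin{mtheg}
For every real plane curve singularity $C$,
\begin{equation}\label{eq:main}
W^\delta(C)=\prod_{Q=\overline{Q}}A_Q(-1)\prod_{\{Q,\overline{Q}\},\,Q\neq\overline{Q}}(-1)^{Q\cdot\overline{Q}}A_Q(1).
\end{equation}
The products are over the real branches of $C$ and over its pairs of conjugate branches, and $Q\cdot\overline{Q}$ is the intersection number. In particular, $W^\delta(C)$ depends only on the complex topological type of $C$ and the action of conjugation on the set of branches.
\end{mtheg}

For example, for $y^n=x^{n+1}$ the polynomials $A_Q=a_n$ satisfy the first return recursion $a_{n+1}=\sum_{k=0}^nz^ka_ka_{n-k}$ with $a_0=1$. It follows that $W^\delta=0$ for even $n$, and $W^\delta=\frac{(-1)^k}{k+1}\binom{2k}{k}$ for $n=2k+1$. For the branch $(t^4,t^6+t^7)$ we get $A_Q(1)=23$ and $W^\delta=1$.

\subsection{The approach to invariance}
The numbers $w_i$, taken for all the curves $C_b$, form a constructible function $\phi_i$ on the real base. Near a nodal curve, $\phi_i$ is a coefficient in a product of binomials, one for each real node or conjugate pair of nodes. The main point is that the curves with worse singularities form too small a set to carry a component of the characteristic cycle of $\phi_i$ (Proposition \ref{p:Ch}). Thus the support of this cycle is controlled by the nodal locus, and this yields the ``if'' part of the criterion. We bound the cycle by the differentials of the relative Hilbert schemes, as Migliorini and Shende do over $\CC$ in \cite{MS}, and we bound these differentials by an argument of Fantechi-G\"ottsche-van Straten \cite{FGS}.

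If $L_0$ meets some $T\in\calT^i$ nontrivially, there are planes near $L_0$ tangent to $\Sigma^i_0$ at a real point. On crossing such a plane, two real curves {\em of the same sign} disappear. For a singularity that is not simple, we exhibit a pencil in $\calT^i$, and no $L_0$ is transverse to all members of a pencil.

\subsection{The approach to the formula}
We rewrite $w_\delta(C)$ as the Euler characteristic of a space of lattices. A fibration and a circle action reduce its computation to the case of one branch. For a branch, Kivinen and Tsai counted these lattices over finite fields, by computing orbital integrals on $\textup{GL}_n$. The Chebotarev density theorem then allows us to replace Frobenius by complex conjugation, which has the effect of replacing the cardinality of the field by $-1$.

\subsection{Plan of the paper}
In \S\ref{s:loc}, we describe the limits of tangent spaces in terms of ideals, and introduce the functions $\phi_i$.

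In \S\ref{s:Ch}, we bound their characteristic cycles and prove the criterion.

In \S\ref{s:inv}, we finish the proof of the Invariance Part of the Main Theorem.

In \S\ref{s:eg}, we prove the Equigeneric Part.

\subsection{Notations}

\subsubsection{} We write $\chi$ for the Euler characteristic of semialgebraic sets, normalized by $\chi(\RR^n)=(-1)^n$. It is additive, it is preserved by semialgebraic bijections, and it can be computed fiber by fiber.

\subsubsection{}\label{n:Ch} Constructible functions on a real analytic manifold $M$ are $\ZZ$-valued and subanalytic. For such a function $\phi$, let $\Ch(\phi)\subset T^*M$ be the support of its characteristic cycle. We use the following facts from \cite[Chapter IX]{KS}.
\begin{enumerate}
\item[(a)] The set $\Ch(\phi)$ is closed, conic and subanalytic, of pure dimension $\dim M$. Its formation is local on $M$, and $\Ch(\phi\pm\psi)\subset\Ch(\phi)\cup\Ch(\psi)$.
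\item[(b)] It is empty only if $\phi=0$, and it lies in the zero section only if $\phi$ is locally constant. For a closed analytic submanifold $Y$, we have $\Ch(\one_Y)=T^*_YM$.
\item[(c)] Let $\pi:M\to M'$ be analytic and proper on the support of $\phi$, and let $\pi_*\phi$ be the Euler integral of $\phi$ along the fibers. If $(b,\xi)\in\Ch(\pi_*\phi)$, then $(a,\xi\circ d\pi_a)\in\Ch(\phi)$ for some $a\in\pi^{-1}(b)$.
\end{enumerate}

\subsubsection{} We put $S=\CC[[x,y]]$, with maximal ideal $\frm$, and $R=S/(f)$. A tilde denotes normalization, and $\frc$ denotes the conductor. For an ideal $\fra$ of finite colength in $R$, we identify $\Hom_R(\fra,R)$ with a fractional ideal $\fra^{-1}$. As $R$ is Gorenstein, we have $(\fra^{-1})^{-1}=\fra$, $\dim\fra^{-1}/R=\dim R/\fra$ and $\dim R/\frc=\delta$. The direction of an affine subspace $L$ is denoted by $\vec{L}$.

\section{Local formulation}\label{s:loc}

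\subsection{The setting}\label{ss:setting}
Let $F(x,y,b)=0$ be the equation of $C_b$ in a fixed Milnor ball, where $F$ is real, $F(x,y,0)=f$, and $b$ lies in a small ball in $\CC^N$ with real part $B$. Let $\delta(b)$ be the total $\delta$-invariant of $C_b$. Define $\kappa:\CC^N\to S$ by $\kappa(v)=\partial_vF|_{b=0}$. Versality means that $\kappa$ is surjective modulo $(f,f_x,f_y)$.

We recall three standard facts; see \cite{Te}, \cite{DH} and \cite[Chapter II]{GLS}. The maps involved can be chosen to commute with conjugation.
\begin{enumerate}
\item[(V1)] The set $\Sigma^i$ is analytic of pure codimension $i$, and $\Sigma^i-\Sigma^i_0$ is a nowhere dense analytic subset of it. The set $\Sigma^i_0$ is smooth, and $T_b\Sigma^i_0$ consists of the $v$ for which $\partial_vF$ vanishes at the nodes of $C_b$. For $i>\delta$, $\Sigma^i$ is empty.
\item[(V2)] Every deformation of $C$ is induced from $F$. For each $b$, the germ of the base at $b$ maps submersively to the product of the miniversal bases of the singular points of $C_b$.
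\item[(V3)] A deformation of the parametrization $\widetilde{C}\to\CC^2$ induces a deformation of $C$ with constant total $\delta$-invariant.
\end{enumerate}

Let $L_0$ be admissible. For every sufficiently small ball $U\subset\RR^N$ around $0$, we have $\vec{L}\cap\Sigma^i\cap\overline{U}=\{0\}$ for all directions $\vec{L}$ close to $L_0$, and the same holds after complexification. Given $U$, there is therefore a neighborhood $\calU$ of $L_0$ in the space of real affine $i$-planes such that no $L\in\calU$ meets $\Sigma^i\cap\partial U$, and again the same holds after complexification. In particular $L\cap\Sigma^i\cap U$ is finite for all $L\in\calU$. The sum \eqref{eq:W} is taken over this set.

We call $L$ {\em general} if the points of this set lie in $\Sigma^i_0$ and the intersection is transversal at each of them. General planes form a dense open subset of $\calU$, on which $W^i$ is locally constant. Hence nothing changes if one restricts to a smaller dense set of planes, for example by imposing transversality at the non-real points too.

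\subsection{Critical ideals}
Recall that the Hilbert scheme of points of a smooth surface is smooth, and that its tangent space at an ideal $I$ is $\Hom(I,\calO/I)$. The argument for the next lemma is that of \cite{FGS}.

\begin{lemma}\label{l:HB}
Let $I\subset S$ be a proper ideal of finite colength containing $f$, and let $\fra=I/(f)$. Then every element of $\fra\fra^{-1}/\fra$ is of the form $\eta(f)$ with $\eta\in\Hom_S(I,S/I)$. Moreover $\frc\subset\fra\fra^{-1}$. These statements hold for any reduced $f\in\frm$, singular or not.
\end{lemma}
\begin{proof}
By the Hilbert-Burch theorem, $I$ is generated by the maximal minors of a $(k+1)\times k$ matrix, which is also a presentation matrix of $I$. Writing $f$ in terms of these minors, we adjoin a column and obtain a square matrix $\Phi$ with determinant $f$ and cokernel $\fra$.

For any matrix $\Phi'$, the first $k$ columns of $\Phi+\epsilon\Phi'$ define a flat deformation of $I$ over $\CC[\epsilon]/\epsilon^2$. The deformed ideal contains
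\begin{equation*}
\det(\Phi+\epsilon\Phi')=f+\epsilon\Tr(\adj(\Phi)\Phi').
\end{equation*}
So every element of the ideal generated by the entries of $\adj\Phi$ is congruent to some $\eta(f)$. On the other hand, a homomorphism $\fra\to R$ is given by a row vector $v$ with $v\Phi=fw$ for some $w$, that is, with $v=w\adj\Phi$. Hence the entries of $\adj\Phi$ generate the ideal $\fra\fra^{-1}$ of $R$. This proves the first assertion.

A general element $a\in\fra$ satisfies $a\tilR=\fra\tilR$. Then $a^{-1}\frc\subset\fra^{-1}$, and so $\frc\subset\fra\fra^{-1}$.
\end{proof}

\begin{defn}
An ideal $I\subset S$ of finite colength is {\em critical} if $f\in I$ and $\eta(f)=0$ for all $\eta\in\Hom_S(I,S/I)$.
\end{defn}

If $I$ has two generators, then $I/I^2$ is free over $S/I$, so that $I$ is critical if and only if $f\in I^2$.

\begin{lemma}\label{l:crit}
\begin{enumerate}
\item []
\item Let $b_n\in\Sigma^i_0$ tend to $0$. Along a subsequence, the sets of nodes of $C_{b_n}$ converge in the Hilbert scheme to a subscheme with ideal $I\subset S$. Any such limit $I$ is critical, and the corresponding tangent spaces $T_{b_n}\Sigma^i_0$ converge to $\kappa^{-1}(I)$.
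\item The map $I\mapsto(I/(f))^{-1}$ embeds the set of critical ideals of colength $i$ into the set of rings $R'$ with $R\subset R'\subset\tilR$ and $\dim R'/R=i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subsequence exists because the Hilbert-Chow morphism is proper. For each $b$, the function $F(\cdot,\cdot,b)$ defines a section of the tautological bundle on the Hilbert scheme. At the set of nodes of $C_{b_n}$, this section vanishes together with its derivative. The same is then true in the limit, which says that $I$ is critical. Taking $\eta=\partial_x,\partial_y$, we find $f_x,f_y\in I$, so $\CC^N\to S/I$ is surjective. By (V1), the spaces $T_{b_n}\Sigma^i_0$ are the kernels of linear maps converging to this surjection. Therefore they converge to its kernel.

(2) By Lemma \ref{l:HB}, $\fra=I/(f)$ satisfies $\fra\fra^{-1}=\fra$. Hence $\fra^{-1}=\End_R(\fra)$ is a ring, finite over $R$. The rest follows from Gorenstein duality.
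\end{proof}

\subsection{The functions $\phi_i$}
For $b\in B$, let $H_n(b)$ be the set of real subschemes of $C_b$ of length $n$ supported on the singular locus, and put
\begin{equation*}
Z_b(\tau)=\sum_{n\geq0}\chi(H_n(b))\tau^n.
\end{equation*}
Suppose the preimage of the singular locus in $\widetilde{C}_b$ consists of $r(b)$ real points and $c(b)$ conjugate pairs.

\begin{defn}[cf.\ \cite{GS}]\label{def:w}
Let $u=-\tau/(1-\tau^2)$. Define integers $\phi_i(b)$, $i\geq0$, by
\begin{equation}\label{eq:phi}
(1-\tau)^{r(b)}(1-\tau^2)^{c(b)-\delta(b)}Z_b(\tau)=\sum_{i\geq0}\phi_i(b)u^i.
\end{equation}
We put $w_i(C)=\phi_i(0)$.
\end{defn}

The series \eqref{eq:phi} is a product over the real singular points of $C_b$ and the conjugate pairs of singular points. Each factor depends only on the corresponding germ with its real structure.

\begin{lemma}\label{l:node}
The factor of a real node with real branches is $1+u$, the factor of a solitary node is $1-u$, and the factor of a pair of conjugate nodes is $1+u^2$. In particular, $\phi_i(b)=(-1)^{s(b)}$ for real $b\in\Sigma^i_0$.
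\end{lemma}
\begin{proof}
For $n\geq1$, the punctual Hilbert scheme of length $n$ of the node $vw=0$ is a chain of $n-1$ projective lines (a point if $n=1$). The $k$-th line is the closure of the set of ideals $(v^k+\lambda w^{n-k})$, $\lambda\neq0$.

If the branches are real, the real points form a chain of circles, with $\chi=2-n$. Thus $(1-\tau)^2Z=1-\tau-\tau^2$. If the node is solitary, conjugation reverses the chain, and the real locus is a point for odd $n$ and a circle for even $n$. Thus $(1-\tau^2)Z=1+\tau-\tau^2$. For a conjugate pair, $Z=1+\sum_{n\geq1}n\tau^{2n}$, and so $(1-\tau^2)^2Z=1-\tau^2+\tau^4$. It remains to divide these by $1-\tau^2$, $1-\tau^2$ and $(1-\tau^2)^2$ respectively.
\end{proof}

\section{Global formulation---the characteristic cycle}\label{s:Ch}

\subsection{Continuation from the nodal locus}

\begin{prop}\label{p:Ch}
For each $i\geq1$, the function $\phi_i$ is constructible near $0$, and $\Ch(\phi_i)$ is contained in the closure of the conormal bundle of $\Sigma^i_0\cap B$. In particular, $\phi_i$ vanishes outside $\Sigma^i$, and $w_i(C)=0$ for $i>\delta$.
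\end{prop}
\begin{proof}
By (V2), every versal deformation is the product of the miniversal one with a smooth factor, and such a factor does not affect the statement. We are therefore free to choose the deformation. By finite determinacy and Bertini's theorem, for large $d\geq i$ there is a real form $F_0$ of degree $d$ defining a curve in $\PP^2$ whose only singularity is isomorphic to $C$ over $\RR$. Let $B$ be a small ball around $0$ in the space of all real forms of degree $d$, and let $X_b=\{F_0+b=0\}$. For large $d$ this family induces a versal deformation of $C$. Let $g$ be the arithmetic genus of the curves $X_b$.

A real effective divisor on a smooth real curve $Y$ consists of a multiset of real points and a multiset of conjugate pairs. By Macdonald's formula for symmetric products, the generating series of the Euler characteristics of the spaces of such divisors is
\begin{equation*}
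(1-\tau)^{-\chi(Y(\RR))}(1-\tau^2)^{-(\chi(Y(\CC))-\chi(Y(\RR)))/2}.
\end{equation*}
For the smooth locus $Y$ of $X_b$, we have $\chi(Y(\RR))=-r(b)$ and $\chi(Y(\CC))=2-2g+2\delta(b)-r(b)-2c(b)$. Multiplying by $Z_b$, we get
\begin{equation}\label{eq:mac}
\sum_{n\geq0}\chi(X_b^{[n]}(\RR))\tau^n=(1-\tau^2)^{g-1}\sum_{j\geq0}\phi_j(b)u^j.
\end{equation}

Let $\calX_n$ be the set of pairs $(b,Z)$, where $b\in B$ and $Z\subset X_b$ is a real subscheme of length $n$. The projection $\pi_n:\calX_n\to B$ is proper. For $n\leq d$, every subscheme of length $n$ imposes independent conditions on forms of degree $d$. Hence $\calX_n$ is an open subset of a vector bundle over the real locus of $(\PP^2)^{[n]}$, and is a manifold. By \eqref{eq:mac}, $\phi_i$ is an integral linear combination of the functions $\pi_{n,*}\one$ with $n\leq i$. In particular it is constructible.

A form $G$ lies in the image of $d\pi_n$ at $(b,Z)$ if and only if $G|_Z=\eta(F_0+b)$ for some tangent vector $\eta$ to $(\PP^2)^{[n]}$ at $Z$. This can be checked over $\CC$ and at each point of $Z$ separately. By Lemma \ref{l:HB}, the image therefore contains the space $E_b$ of real forms that lie in the conductor at every singular point of $X_b$. By Notation \ref{n:Ch},
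\begin{equation}\label{eq:bound}
\Ch(\phi_i)\subset\{(b,\xi)\mid\xi|_{E_b}=0\}.
\end{equation}
The codimension of $E_b$ is at most $\delta(b)$.

Let $B'\subset B$ be the open set of curves having at worst nodes. By (V1), the set of $b\in B-B'$ with $\delta(b)=j$ has dimension at most $N-j-1$. By \eqref{eq:bound}, the part of $\Ch(\phi_i)$ over $B-B'$ has dimension at most $N-1$. Since $\Ch(\phi_i)$ has pure dimension $N$, it is the closure of its part over $B'$.

Finally, let $b\in B'$. By (V2) there is a system of local coordinates at $b$ which includes a real smoothing parameter $t_a$ for each real node, and a complex smoothing parameter $t'_a$ for each conjugate pair of nodes. By Lemma \ref{l:node}, near $b$ we have
\begin{equation*}
\sum_j\phi_ju^j=\prod_a\bigl(1\pm u\one_{\{t_a=0\}}\bigr)\prod_a\bigl(1+u^2\one_{\{t'_a=0\}}\bigr).
\end{equation*}
So $\phi_i$ is locally a signed sum of characteristic functions of submanifolds of codimension $i$, in each of which $\Sigma^i_0$ is open and dense. Their conormal bundles lie in the closure of the conormal bundle of $\Sigma^i_0\cap B$. This proves the bound on $\Ch(\phi_i)$. The last sentence of the proposition follows from Notation \ref{n:Ch}(b).
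\end{proof}

\subsection{The criterion}
The next two propositions prove statement (1) of the Invariance Part. We fix an admissible $L_0$, and take $U$ and $\calU$ as in \S\ref{ss:setting}.

\begin{prop}\label{p:const}
If $L_0\cap T=0$ for all $T\in\calT^i$, then $W^i(L)=w_i(C)$ for all general $L$ close to $L_0$.
\end{prop}
\begin{proof}
By Proposition \ref{p:Ch}, a covector of $\Ch(\phi_i)$ over $0$ vanishes on some $T\in\calT^i$. Since $T+L_0=\RR^N$, it vanishes on $L_0$ only if it is zero. As $\Ch(\phi_i)$ is closed and conic, we may take $U$ and $\calU$ so small that no nonzero covector of $\Ch(\phi_i)$ over $U$ vanishes on the direction of a plane in $\calU$. We may also assume that $\calU$ consists of the planes at distance less than $\epsilon$ from $0$ whose directions lie in a fixed neighborhood of $L_0$.

Fix a general $L\in\calU$, and consider the projection $\pi:U\to\RR^N/\vec{L}$. Over the ball of radius $\epsilon$ it is proper on $\Sigma^i\cap U$, which contains the support of $\phi_i$. By Notation \ref{n:Ch}(b) and (c), $\pi_*\phi_i$ is constant on this ball. Its value at the center is $\phi_i(0)=w_i(C)$. Its value at the point $L$ is $W^i(L)$, by Lemma \ref{l:node}.
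\end{proof}

\begin{prop}\label{p:jump}
If $L_0\cap T\neq0$ for some $T\in\calT^i$, then every neighborhood of $L_0$ contains two nonempty open sets of general planes on which the values of $W^i$ differ by $2$.
\end{prop}
\begin{proof}
We may assume that the neighborhood is $\calU$. Put $V=\Sigma^i_0\cap U$. Partition $\Sigma^i\cap U$ into subanalytic submanifolds $Y$, one of which is $V$ while the others have codimension greater than $i$. For each $Y$, consider the manifold
\begin{equation*}
\calI_Y=\{(b,L)\in Y\times\calU\mid b\in L\}
\end{equation*}
and the projection $\rho_Y:\calI_Y\to\calU$, which has finite fibers. The tangent space $T_L\calU$ is the space of affine maps $\sigma:L\to\RR^N/\vec{L}$, and the image of $d\rho_Y$ at $(b,L)$ is
\begin{equation}\label{eq:image}
\{\sigma\mid\sigma(b)\in(T_bY+\vec{L})/\vec{L}\}.
\end{equation}

Let $\calR\subset\calI_V$ be the locus where $\dim(T_bV\cap\vec{L})=1$. It is nonempty. Indeed, write $T=\lim T_{b_n}V$, take $0\neq v\in L_0\cap T$, and choose $v_n\in T_{b_n}V$ tending to $v$. For large $n$, a general $i$-plane through $b_n$ whose direction contains $v_n$ and is close to $L_0$ gives a point of $\calR$.

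The manifolds $\calI_V$ and $\calU$ have the same dimension. Up to a unit, the Jacobian of $\rho_V$ is the determinant of $T_bV\to\RR^N/\vec{L}$. Varying $\vec{L}$, we see that it has a simple zero along $\calR$, which is therefore a smooth hypersurface. Since $\rho_V|_{\calR}$ has finite fibers, it is an immersion on a nonempty open subset of $\calR$. There $\rho_V$ is a fold: in suitable coordinates it is $(s_1,s_2,\cdots)\mapsto(s_1^2,s_2,\cdots)$. Let $H\subset\calU$ be the smooth hypersurface which is the image of a small ball in this open subset.

We must check that nothing else happens on crossing $H$ at a general point. Partition each $\rho_Y^{-1}(H)$ into countably many submanifolds and apply Sard's theorem to their projections to $H$. We obtain $L\in H$ such that, for every $Y$, the image of $d\rho_Y$ contains $T_LH$ at every point over $L$. Let $(b,L)$ be the fold point over $L$ in the chosen ball. Then $T_LH$ is the image of $d\rho_V$ at $(b,L)$, so by \eqref{eq:image} it contains every $\sigma$ with $\sigma(b)=0$. Let $b'\neq b$ be another point of $L\cap\Sigma^i\cap U$, lying in $Y$. An affine map vanishing at $b$ can take any value at $b'$. By \eqref{eq:image} again, $T_{b'}Y+\vec{L}=\RR^N$. This forces $Y=V$, and the intersection at $b'$ is transversal.

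Thus, when $L$ moves slightly, the points $b'\neq b$ persist and keep their signs. Near $b$ there is no intersection point on one side of $H$, and there are two on the other side. Both of these have the sign $(-1)^{s(b)}$, because $s$ is locally constant on $V$.
\end{proof}

\section{Proof of the invariance theorem}\label{s:inv}

\subsection{Finiteness of critical ideals}

\begin{prop}\label{p:finite}
If there are only finitely many critical ideals of colength $i$, then $W^i$ is invariant and $W^i(C)=w_i(C)$.
\end{prop}
\begin{proof}
Let $Y$ be an irreducible component of the complex germ $(\Sigma^i,0)$. The origin has a basis of neighborhoods in $Y$ whose intersections with $\Sigma^i_0$ are connected. Hence the set of limits at $0$ of tangent spaces to $Y\cap\Sigma^i_0$ is connected. By Lemma \ref{l:crit}(1) it is finite, so it consists of a single space $T$.

By curve selection, every line in the tangent cone of $Y$ is tangent to an analytic arc which lies in $Y\cap\Sigma^i_0$ away from $0$. This line is the limit of the tangent lines of the arc, so it lies in $T$. The tangent cone of $Y$ has the same dimension as $T$, and is therefore equal to $T$.

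It follows that every member of $\calT^i$ is contained in the tangent cone of $\Sigma^i$. So Proposition \ref{p:const} applies to every admissible $L_0$.
\end{proof}

\begin{cor}\label{c:inv}
The number $W^i$ is invariant, and equal to $w_i(C)$, in each of the following cases:
\begin{enumerate}
\item $i=1$ or $i=\delta$;
\item $C$ is simple;
\item $C$ is a branch and $i=\delta-1$;
\item $C$ is a branch of multiplicity $3$, and $i=2$ or $i=\delta-2$;
\item $C$ is a branch with semigroup $\langle4,5\rangle$, and $i=3$.
\end{enumerate}
\end{cor}
\begin{proof}
We verify the hypothesis of Proposition \ref{p:finite}, either directly or through the rings $R'$ of Lemma \ref{l:crit}(2).

(1) Here $I=\frm$ or $R'=\tilR$.

(2) By Greuel-Kn\"orrer \cite{GK}, a simple curve singularity has only finitely many isomorphism classes of torsion-free modules of rank one. Distinct rings $R'$ are not isomorphic as modules, since $\End_R(R')=R'$ inside $\tilR$.

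(3) The only subalgebra of codimension one in $\CC[[t]]$ is $\CC+t^2\CC[[t]]$.

(4) If $i=\delta-2$, the semigroup of $R'$ contains $3$ and has two gaps, so $R'=\CC+t^3\CC[[t]]$. An ideal of colength $2$ is $(y,x^2)$ in suitable linear coordinates. If its square contains $f$, then $\{y=0\}$ meets $C$ with multiplicity at least $4$, and must be the tangent line.

(5) An ideal of colength $3$ other than $\frm^2$ is $(y,x^3)$ in suitable formal coordinates. If its square contains $f$, then $\{y=0\}$ meets $C$ with multiplicity at least $6$. But every smooth germ meets $C$ with multiplicity $4$ or $5$.
\end{proof}

\subsection{Pencils of tangent spaces}

\begin{defn}
The index $i$ is {\em obstructed} for $C$ if the union of the spaces $T\in\calT^i$ contains a linear subspace of $\RR^N$ of codimension $i-1$.
\end{defn}

By (V2), this does not depend on the versal deformation. A subspace of codimension $i-1$ meets every $i$-dimensional subspace nontrivially. By Proposition \ref{p:jump}, if $i$ is obstructed then $W^i$ is not constant near {\em any} admissible $L_0$.

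\begin{lemma}\label{l:pencil}
Let $x,y$ be any real coordinates.
\begin{enumerate}
\item If $f\in\frm^4$, then $2$ is obstructed.
\item If $f\in(y,x^2)^3$, then $3$ is obstructed.
\item If $f\in(y^4)+\frm^5$, then $4$ is obstructed.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $I=(g,h)$ be any ideal of colength $i$ generated by two real polynomials, with $f\in I^2$. Write $f=a_0g^2+a_1gh+a_2h^2$ in $\RR\{x,y\}$, and consider the deformation
\begin{equation*}
(a_0+\alpha_0)(g-\epsilon_1)^2+(a_1+\alpha_1)(g-\epsilon_1)(h-\epsilon_2)+(a_2+\alpha_2)(h-\epsilon_2)^2.
\end{equation*}
For general small real $\epsilon_1,\epsilon_2$, the equations $g=\epsilon_1$, $h=\epsilon_2$ define $i$ distinct points near $0$. For general small real $\alpha_0,\alpha_1,\alpha_2$, the curve has nodes at these points, and is smooth elsewhere by Bertini's theorem. This deformation is induced from $F$, by coordinate changes that tend to the identity with the parameters. Hence $I$ is the limit of the sets of nodes of real curves $C_b$ with $b\in\Sigma^i_0$ and $b\to0$. The set of all such limits is closed, and by Lemma \ref{l:crit}(1) each of them gives a member $\kappa^{-1}(I)\cap\RR^N$ of $\calT^i$.

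We apply this to the following ideals $I_\lambda$, $\lambda\in\RR$:
\begin{equation*}
\begin{array}{c|c|c|c}
i&I_\lambda&I'&I''\\ \hline
2&(y+\lambda x,\,x^2)&\frm&\frm^2\\
3&(y+\lambda x^2,\,x^3)&(y,x^2)&(y^2,xy,x^3)\\
4&(y^2,\,(x+\lambda y)^2)&\frm^2&(y^2)+\frm^3
\end{array}
\end{equation*}
The square of $I_\lambda$ contains $\frm^4$, $(y,x^2)^3$ and $(y^4)+\frm^5$ respectively, so it contains $f$. In each case $I''\subset I_\lambda\subset I'$ and $\dim I'/I''=2$, and $I_\lambda/I''$ runs over all real lines in $I'/I''$ but one. The missing line is a limit of the others. So the union of the spaces in $\calT^i$ contains $\kappa^{-1}(I')\cap\RR^N$, which has codimension $i-1$.
\end{proof}

\begin{lemma}\label{l:add}
Suppose that for a sequence of real $b$ tending to $0$, the curve $C_b$ has a real singular point for which $j$ is obstructed, its other singular points are nodes, and some $n$ of these nodes form a set stable under conjugation. Then $j+n$ is obstructed for $C$.
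\end{lemma}
\begin{proof}
By (V2) we can deform the singular points of $C_b$ independently. Deform the distinguished point to $j$ nodes, keep the $n$ given nodes, and smooth the others. This shows that the union of the limits at $b$ of real tangent spaces to $\Sigma^{j+n}_0$ contains a subspace $K_b$ of codimension $j-1+n$. Let $K$ be a limit of the spaces $K_b$ as $b\to0$. By a diagonal argument, every vector of $K$ lies in a member of $\calT^{j+n}$.
\end{proof}

\subsection{The proof}
We prove statements (2) and (3) of the Invariance Part. The invariance assertions in them are contained in Corollary \ref{c:inv}, since germs of multiplicity $2$ are simple, and a branch with $m\geq4$ and $\delta=6$ has semigroup $\langle4,5\rangle$. It remains to produce the obstructed indices.

We use the following construction. The normalization $\widetilde{C}$ is a union of discs, with coordinates that we choose compatibly with conjugation. Let $D_1,D_2$ be real effective divisors on $\widetilde{C}$ with the same support, lying over $0$, such that $x$ vanishes on $D_1$ and $y$ vanishes on $D_2$. Add to $x$ and $y$ small general real functions which are polynomials of large bounded degree on each disc, and which vanish on $D_1$ and $D_2$ respectively. These perturbations take arbitrary $1$-jets at any three points outside the support. By the usual dimension count, only the points of the support map to the origin, and the image has only nodes away from the origin. We call the image a {\em general deformation of type $(D_1,D_2)$}.

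If its $\delta$-invariant at the origin is $6$, then it has $\delta-6$ nodes by (V3). We may then use Lemma \ref{l:add} with $n=\delta-6$, and with every even $n$ between $0$ and $\delta-6$. If one of the nodes is real, we may use every $n$ in this range.

\subsubsection{Statement (2)} Suppose $C$ is not simple. By the classification of simple singularities \cite[\S I.2.4]{GLS}, either $C$ has multiplicity at least $4$, or it has multiplicity $3$ with a single tangent line $\{y=0\}$ and $f\in(y,x^2)^3$. In the second case the tangent line is real, and $3$ is obstructed by Lemma \ref{l:pencil}(2).

In the first case, the divisor of $\frm$ on $\widetilde{C}$ is real of degree at least $4$, so it contains a real divisor $D$ of degree $4$. In a general deformation of type $(D,D)$, the origin has multiplicity $4$, and $y/x$ separates the points of $D$ and has nonzero derivative at each of them. So one blow-up resolves the origin, and its $\delta$-invariant is $6$. By Lemmas \ref{l:pencil}(1) and \ref{l:add}, every even $i$ with $2\leq i\leq\delta-4$ is obstructed. This includes $i=2$, as $\delta\geq6$.

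\subsubsection{Statement (3)} Choose real coordinates such that $\ord_tx=m<\beta=\ord_ty$ and $m\nmid\beta$. We write divisors supported at $t=0$ as integers. We need two types of deformations.
\begin{itemize}
\item Type $(4,5)$ is available if $m\geq4$. The origin becomes a branch with semigroup $\langle4,5\rangle$ and $\delta$-invariant $6$. By Lemma \ref{l:pencil}(1) and (3), the indices $2$ and $4$ are obstructed for it.
\item Type $(3,6)$ is available if $m\geq3$ and $\beta\geq6$. After subtracting a multiple of $x^2$, the perturbed $y$ has order $7$. So the origin becomes a branch with semigroup $\langle3,7\rangle$ and $\delta$-invariant $6$. By Lemma \ref{l:pencil}(2), the index $3$ is obstructed for it.
\end{itemize}

Suppose $m\geq4$. Type $(4,5)$ shows that $\delta-2$ and all even $i$ with $2\leq i\leq\delta-2$ are obstructed. If $\beta=5$, then $\delta=6$ and we are done. Otherwise type $(3,6)$ shows that all odd $i$ with $3\leq i\leq\delta-3$ are obstructed as well.

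Suppose $m=3$, so that $\delta=\beta-1$. If $\beta<7$ there is nothing to prove, and if $\beta=7$ we only need $i=3$, which was treated above. If $\beta\geq8$, first take a general deformation of type $(3,8)$. Its $\delta$-invariant at the origin is $7$. In a general deformation of type $(3,6)$ sufficiently close to this one, exactly one node has split off from the origin, and this node must be real. Lemma \ref{l:add} now shows that every $i$ with $3\leq i\leq\delta-3$ is obstructed. This finishes the proof of the Invariance Part. \qed

\begin{remark}\label{r:GS}
Invariance is not restored by fixing a general direction and allowing only small translates. Indeed, by \eqref{eq:image} the wall $H$ in Proposition \ref{p:jump} can be crossed by a translation. So if $i$ is obstructed, then for each $\epsilon>0$ a dense open set of admissible directions has two general translates within distance $\epsilon$ of $0$ with different counts. By Baire's theorem, a residual set of directions has this property for all $\epsilon$ at once.

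This contradicts \cite[Theorem 4]{GS} for every singularity that is not simple. That statement is modeled on \cite{Sh}, where relative Hilbert schemes over a general disc are treated by means of the claim (\S4 of {\em loc.\ cit.}) that a general $i$-dimensional space of functions is complementary to all ideals of colength $i$. This claim already fails for $i=2$: every two-dimensional space of functions contains a nonzero element of $\frm$, and this element lies in one of the ideals $(\ell)+\frm^2$ with $\ell$ a nonzero linear form. Concretely, if $\vec{L}$ is spanned by the functions $1$ and $x$, then $L$ is tangent to $\Sigma^2_0$ at every curve whose two nodes lie on a vertical line. Our proofs use no result of \cite{GS} or \cite{Sh}.
\end{remark}

\section{Proof of the equigeneric formula}\label{s:eg}

By Corollary \ref{c:inv}(1) we have $W^\delta(C)=w_\delta(C)$, and it remains to compute this number.

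\subsection{Reformulation in terms of lattices}
Let $\calO=\RR[[x,y]]/(f)$, and let $K$ be its total ring of fractions. If $C$ has $r$ real branches and $c$ pairs of conjugate branches, then $\widetilde{\calO}=\prod_{a=1}^{r+c}k_a[[t_a]]$, where $k_a$ is $\RR$ or $\CC$. Put $d_a=[k_a:\RR]$. For $\nu\in\ZZ^{r+c}$ we write $t^\nu=(t_a^{\nu_a})_a\in K$.

A {\em lattice} is a finitely generated $\calO$-submodule of $K$ which generates $K$ as a $K$-module. Let
\begin{equation*}
J(C)=\{\textup{lattices }M\mid M\widetilde{\calO}=\widetilde{\calO}\}.
\end{equation*}
This definition also makes sense for smooth germs. Every lattice is uniquely of the form $t^\nu M$ with $M\in J(C)$. Each $M\in J(C)$ contains a unit of $\widetilde{\calO}$, hence contains the conductor $t^\mu\widetilde{\calO}$. So $J(C)$ is a semialgebraic subset of a finite union of real Grassmannians.

The next lemma is a real analogue of the relation between zeta functions of orders and lattice counts over finite fields; compare \cite{Yu}.

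\begin{lemma}\label{l:J}
We have $w_\delta(C)=(-1)^\delta\chi(J(C))$.
\end{lemma}
\begin{proof}
By Proposition \ref{p:Ch},
\begin{equation}\label{eq:poly}
Z_0(\tau)\prod_a(1-\tau^{d_a})=\sum_{i=0}^{\delta}w_i(C)(-\tau)^i(1-\tau^2)^{\delta-i}.
\end{equation}
At $\tau=1$, the right side equals $(-1)^\delta w_\delta(C)$.

The series $Z_0$ counts the lattices $t^\nu M\subset\calO$, with $\nu\geq0$ and $M\in J(C)$. The colength of such a lattice is $\sum_ad_a\nu_a+\dim\widetilde{\calO}/M-\delta$. If $\nu_a\geq\mu_a$, the $a$-th component of every element of $t^\nu M$ lies in the conductor. Hence the condition $t^\nu M\subset\calO$ depends only on $M$ and on $\nu'=\min(\nu,\mu)$, and it always holds if $\nu'=\mu$.

The terms with a given $\nu'$ therefore contribute to $Z_0$ a Laurent polynomial divided by $\prod_{a:\,\nu'_a=\mu_a}(1-\tau^{d_a})$. On the left side of \eqref{eq:poly}, only $\nu'=\mu$ survives at $\tau=1$, and it contributes $\chi(J(C))$.
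\end{proof}

\subsection{Reduction to one branch}
The following argument is due to Kazhdan and Lusztig \cite{KL} in the setting of affine Springer fibers.

\begin{lemma}\label{l:prod}
If $C$ is the union of two real germs $C_1,C_2$ without common branches, then
\begin{equation*}
\chi(J(C))=(-1)^{C_1\cdot C_2}\chi(J(C_1))\chi(J(C_2)).
\end{equation*}
\end{lemma}
\begin{proof}
Write $K=K_1\times K_2$ accordingly. To give a lattice $M$ is the same as to give the lattice $M_1=M\cap K_1$ for $C_1$, the lattice $M_2\subset K_2$ for $C_2$ which is the projection of $M$, and an $\calO$-linear map $M_2\to K_1/M_1$.

Choose coordinates in which $C_1$ and $C_2$ are defined by Weierstrass polynomials in $y$, and let $P=\Hom_{\RR[[x]]}(M_2,M_1)$. The $\calO$-linear maps $M_2\to K_1/M_1$ form the kernel of the operator $\psi\mapsto y\psi-\psi y$ on $P[x^{-1}]/P$. The determinant of this operator on $P$ is, up to sign, the resultant of the two polynomials. Hence the kernel is a real vector space of dimension $C_1\cdot C_2$, and it is killed by $x^{C_1\cdot C_2}$.

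Let $J'$ be the set of lattices $M$ with $M_1\in J(C_1)$ and $M_2\in J(C_2)$. By the above, all its members lie between two fixed lattices. It is semialgebraic, and
\begin{equation*}
\chi(J')=(-1)^{C_1\cdot C_2}\chi(J(C_1))\chi(J(C_2)).
\end{equation*}
Both $J'$ and $J(C)$ contain exactly one lattice from each orbit of the group $\{t^\nu\}$. The resulting bijection between them involves only finitely many $\nu$, so it is semialgebraic.
\end{proof}

Let $Q$ be a branch $x=t^m$, $y=y(t)$ over a field $k$, with $\delta$-invariant $\delta_Q$. Its conductor is $t^{2\delta_Q}k[[t]]$. Let $J_Q$ be the $k$-scheme of subspaces of $k[t]/(t^{2\delta_Q+1})$ which are stable under $x$ and $y$ and are not contained in $(t)$. Then $J_Q(k)$ is the set of fractional ideals of $k[[x,y(t)]]$ modulo multiplication by powers of $t$. A real branch has a parametrization of this form over $\RR$, possibly after changing the sign of $x$, and then $J(Q)=J_Q(\RR)$.

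\begin{lemma}\label{l:pair}
If $C=Q\cup\overline{Q}$ for a non-real branch $Q$, then $\chi(J(C))=\chi(J_Q(\CC))$.
\end{lemma}
\begin{proof}
Here $K=\CC((t))$. The unit circle in $\CC^\times$ acts semialgebraically on $J(C)$ by multiplication. An orbit that is not a point is a circle, so $\chi(J(C))$ is the Euler characteristic of the fixed locus. A lattice is fixed if and only if it is a complex subspace of $K$, i.e., a module over the image of $\CC[[x,y]]$ in $\CC[[t]]$. This image is the complete local ring of $Q$, so the fixed locus is $J_Q(\CC)$.
\end{proof}

\subsection{From finite fields to the real numbers}
We use the following theorem, which is the spherical case of the formula for orbital integrals in \cite[\S1.1]{KT}. For another proof that this count is a polynomial depending only on the equisingularity type, see \cite{Ob}.

\begin{theorem}[Kivinen-Tsai]\label{th:KT}
Let $Q$ be a branch $x=t^m$, $y=y(t)$ of multiplicity $m$ over a finite field $\FF_q$ of characteristic greater than $m$. Then
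\begin{equation*}
\#J_Q(\FF_q)=q^{\delta_Q}A_Q(q^{-1}),
\end{equation*}
where $A_Q$ is formed from the Newton pairs of $Q$.
\end{theorem}

The spreading out in the next proof follows Katz \cite{Ka}.

\begin{prop}\label{p:branch}
For a complex branch $Q$, we have $\chi(J_Q(\CC))=A_Q(1)$. If $Q$ is real, then $\chi(J_Q(\RR))=(-1)^{\delta_Q}A_Q(-1)$.
\end{prop}
\begin{proof}
Let $k=\RR$ if $Q$ is real, and $k=\CC$ otherwise. We take $m$ to be the multiplicity of $Q$. Truncating $y(t)$ at a high order changes neither $J_Q$ nor the Newton pairs, so we may assume that $y(t)$ is a polynomial. Let $\Omega\subset k$ be a finitely generated ring containing $1/m!$, the nonzero coefficients of $y(t)$, and their inverses. The definition of $J_Q$ makes sense over $\Omega$, and gives a separated morphism of finite type $\theta:\mathcal{J}\to\Spec\Omega$.

At each closed point of $\Spec\Omega$, the reduction of $Q$ has the same Newton pairs as $Q$, and hence the same $\delta$-invariant. Put $P(z)=z^{\delta_Q}A_Q(z^{-1})$. By Theorem \ref{th:KT}, the fiber of $\theta$ at a closed point with residue field $\FF_q$ has $P(q)$ rational points.

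Fix a prime $\ell$. After inverting an element of $\Omega$, we may assume that $\Omega$ is normal, that $\ell$ is invertible in it, and that the sheaves $R^j\theta_!\QQ_\ell$ are lisse. Let $\omega$ be the $\ell$-adic cyclotomic character of $\pi_1(\Spec\Omega)$, the base point being given by $\Omega\subset\CC$. By the Grothendieck-Lefschetz trace formula,
\begin{equation}\label{eq:trace}
\sum_j(-1)^j\Tr\bigl(\gamma,H^j_c(J_Q\otimes_k\CC,\QQ_\ell)\bigr)=P(\omega(\gamma)^{-1})
\end{equation}
whenever $\gamma$ is a geometric Frobenius element at a closed point. Such elements are dense in $\pi_1(\Spec\Omega)$, by the Chebotarev theorem for schemes of finite type over $\ZZ$ \cite[Chapter 9]{Se}. Both sides of \eqref{eq:trace} are continuous, so it holds for all $\gamma$.

Taking $\gamma=1$ gives the first assertion. If $k=\RR$, take $\gamma$ to be the image of complex conjugation under the map induced by $\Spec\RR\to\Spec\Omega$. Then $\omega(\gamma)=-1$. By the comparison theorem, the left side of \eqref{eq:trace} is the compactly supported Lefschetz number of conjugation on $J_Q(\CC)$. For an involution this is the Euler characteristic of the fixed locus, which is $J_Q(\RR)$.
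\end{proof}

\subsection{The proof}
We have $\delta(C_1\cup C_2)=\delta(C_1)+\delta(C_2)+C_1\cdot C_2$. So Lemma \ref{l:prod} says that the quantity $(-1)^{\delta(C)}\chi(J(C))$ is multiplicative in unions of real germs. For a real branch $Q$, it equals $A_Q(-1)$ by Proposition \ref{p:branch}. A conjugate pair $Q\cup\overline{Q}$ has $\delta$-invariant $2\delta_Q+Q\cdot\overline{Q}$, so for it the quantity equals $(-1)^{Q\cdot\overline{Q}}A_Q(1)$, by Lemma \ref{l:pair} and Proposition \ref{p:branch}. For $C$ itself, it equals $W^\delta(C)$ by Corollary \ref{c:inv}(1) and Lemma \ref{l:J}. This proves \eqref{eq:main}. \qed

\end{document}
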